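\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\tP}{\widetilde P}
\newcommand{\tE}{\widetilde E}

\title{Short proofs for local times of self-similar Markov trees}
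\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertoin, Riera and Rosales-Ortiz attach to a self-similar Markov tree a local
time measure $L(x,\dd t)$ for each level $x>0$. They show that the decoration
along the branch to a point sampled from it is a self-similar Markov process
conditioned to end at $x$, and that $L(x,\dd t)$, divided by its mean mass, tends
to the harmonic measure as $x\to0+$. We give short proofs of both theorems under
the original assumptions. The first comes from cutting the underlying branching
L\'evy process at a fixed time. The second comes from a telescoping sum of
martingale differences, one for each individual. That sum also handles the first
hitting line, and it gives convergence of the masses in $L^p$ for some $p>1$.
\end{abstract}

\section{Introduction}

Since the work of Blumenthal and Getoor \cite{BG}, the local time of a Markov
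process at a point has been understood as the additive functional whose
potential is the Green function at that point. This note applies the same view
to the self-similar Markov trees of Bertoin, Curien and Riera \cite{ssMt}. Such
an object is a random compact real tree $T$ with a decoration
$g:T\to[0,\infty)$. The tree is the genealogy of a population, and $g$ records
the sizes of its members.

Bertoin, Riera and Rosales-Ortiz \cite{BRR} introduced local time measures
$L(x,\dd t)$ on the level sets $\{g=x\}$ and proved two main theorems about them.
Their Theorem~4.4 identifies the decoration from the root to a typical point of
a level set. Their Theorem~5.2 recovers the harmonic measure $\mu$ as $x\to0+$,
both from $L(x,\dd t)$ and from the counting measure $N(x,\dd t)$ of the points
where $x$ is first reached. We reprove these results in full as
Theorems~\ref{T:spine} and~\ref{T:conv}. The excursion theory in Section~6 of
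\cite{BRR} does not depend on these two theorems, and we do not revisit it.

The two approaches compare as follows.
\begin{itemize}
\item For the first theorem, \cite{BRR} starts from the spinal decomposition of
\cite{ssMt} for weighted length measures and passes to a limit. This takes an
almost sure approximation of local times, and the weak continuity of a
conditioned L\'evy process in its terminal value. We take no limit. The mean
local time lying beyond a fixed time is computed by the Markov property, and the
result is the formula that defines the conditioned process.
\item For the second theorem, \cite{BRR} decomposes the tree along two random
frontiers. It then uses the spinal decomposition for $\mu$, an overshoot estimate
between the levels $x^{1/2}$ and $x^{2/3}$, uniform integrability, a law of large
numbers for $N$, and another one to pass from $N$ to $L$. We replace all of this
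by the identity \eqref{E:tele}, Burkholder's inequality and dominated
convergence. Both proofs use the renewal theorem for the mean.
\end{itemize}
We rely on \cite{ssMt} only for the construction of $T$ and $\mu$, and we use no
result of \cite{BRR}.

Several of the ideas are borrowed. The many-to-one formula goes back to Kahane
and Peyri\`ere \cite{KP}. The version needed here is due to Bertoin and Mallein
\cite{BM}, and we include a proof. That killing according to an additive
functional produces a Doob transform is classical; the case without branching is
\cite[Lemma~3.7]{BRR}. Theorem~\ref{T:conv} is a relative of Nerman's law of large
numbers \cite{Ner}, although here a child may be larger than its parent and no
regularity of local times in the level is assumed. Summing centered
contributions of individuals, with parents listed first, is a device of that
theory; see \cite{Ner} and Iksanov, Kolesko and Meiners \cite{IKM}. The use of
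moments of order $p\in(1,2]$ follows Biggins \cite{Big}, and
Lemma~\ref{L:est}(i) is a known estimate from the study of the intrinsic
martingale \cite{BBCK,ssMt}. Finally, the first-moment identities \eqref{E:m} and
\eqref{E:LN}, and the reduction of weak convergence to the masses of subtrees,
also appear in \cite{BRR}.

Section~\ref{S:model} recalls the model and Section~\ref{S:tools} states the
textbook results that we use. The two theorems are proved in
Sections~\ref{S:spine} and~\ref{S:conv}.

\section{Self-similar Markov trees as populations}\label{S:model}

We follow \cite[Chapters~1 and~2]{ssMt}. The data are $\sigma^2\ge0$,
$\mathrm a\in\R$, $\alpha>0$, and a sigma-finite measure $\bL$ on sequences
$\mathbf y=(y_0,y_1,\ldots)$ in $[-\infty,\infty)$. The marginal $\Lambda_0$ of
$y_0$ is a L\'evy measure, whose mass at $-\infty$ is a killing rate.

A \emph{life} consists of a Brownian motion and an independent Poisson measure
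with atoms $(s,\mathbf y)$ and intensity $\dd s\,\bL(\dd\mathbf y)$. It determines
a L\'evy process $\xi$ with characteristics $(\sigma^2,\mathrm a,\Lambda_0)$,
which starts from $0$, jumps by $y_0$ at each atom, and has lifetime
$\zeta\le\infty$. We write $P$ for its law and
$E(\e^{q\xi_s};s<\zeta)=\e^{s\psi(q)}$. An atom with $s\le\zeta$ also produces a
child at $\xi_{s-}+y_i$ for each $i\ge1$ with $y_i>-\infty$. Define a measure
$\Pi$ on $\R$ and the cumulant $\kappa$ by
\[
\Pi=\int\bL(\dd\mathbf y)\sum_{i\ge1:\,y_i>-\infty}\delta_{y_i},
\qquad \kappa(q)=\psi(q)+\int\e^{qz}\,\Pi(\dd z).
\]
The following is in force throughout.

\begin{assumption}\label{A:sub}
For some $\gamma>0$ we have $\kappa(\gamma)<0$.
\end{assumption}

Since $\psi$ is convex, $\psi(0)\le0$ and $\psi\le\kappa$, it follows that
$\psi<0$ on $(0,\gamma]$. In particular $\xi$ is killed or drifts to $-\infty$.

\subsection{The population}

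Under $\P$, the labels $u\in\U=\bigcup_{n\ge0}\N^n$ carry independent lives, and
the children of $u$ are labelled $u1,u2,\ldots$ We write $|u|$ for the generation
of $u$, and $u'\succeq u$ if $u$ is a prefix of $u'$. The ancestor $\varnothing$ is
born at time $0$ at position $0$. Recursively, $u$ has a birth time $\beta_u$, a
birth position $b_u$, and the position
\[
Z_u(s)=b_u+\xi_u(s-\beta_u),\qquad \beta_u\le s<\beta_u+\zeta_u .
\]
At those times $s$ we call $u$ alive and write $u\in\cA_s$. On $[0,\beta_u)$ we let
$Z_u$ coincide with the path of the parent, so $Z_u$ describes the whole ancestral
line. Set $\chi_u=\e^{b_u}$. Unused labels contribute $0$ to all sums.

Let $\cG_u$ be generated by the lives of the labels $u'\not\succeq u$. Given
$\cG_u$, the individuals $u'\succeq u$ form a translated copy of the population.
Next let $\tau$ be a fixed time, or the first time at which $Z_u$ equals a fixed
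level. If $u$ is alive at time $\tau$, its \emph{future after $\tau$} consists of
the rest of its life, the children it has after $\tau$, and all their
descendants. The strong Markov property of the single life of $u$ gives:
\begin{itemize}
\item[(M)] Given $\cG_u$ and the life of $u$ until time $\tau$, this future is, up
to labelling, a copy of the population started at time $\tau$ from $Z_u(\tau)$.
\end{itemize}
We apply (M) to one $u$ at a time and add up expectations. Note that an
individual $u'$, observed at a time $r>s$, lies in the future after $s$ of exactly
one $u\in\cA_s$. This $u$ is the longest prefix of $u'$ born by time $s$, and
$Z_{u'}=Z_u$ on $[0,s]$.

The compensation formula gives the intensity of the first generation:
\begin{equation}\label{E:comp}
\E\sum_{i\ge1}f(\beta_i,b_i)
=\int_0^\infty\dd s\int\Pi(\dd z)\,E\big(f(s,\xi_s+z);s<\zeta\big),\qquad f\ge0 .
\end{equation}
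Hence, for $q\in(0,\gamma]$ with $\kappa(q)<\infty$,
\begin{equation}\label{E:chi}
\E\sum_{i\ge1}\chi_i^q=1-\frac{\kappa(q)}{\psi(q)},
\qquad\text{and so}\qquad
\E\sum_{u\in\U}\chi_u^\gamma=\frac{\psi(\gamma)}{\kappa(\gamma)}<\infty .
\end{equation}

\subsection{The decorated tree}

The Lamperti transform of a real path $Z$ is the path that takes the value
$\e^{Z(s)}$ at time $\int_0^s\e^{\alpha Z(r)}\dd r$. With this clock, the life of
$u$ becomes a segment $S_u$, and we write $\rho(u,s)$ for the point of $S_u$ that
corresponds to time $s$. Each segment is glued on that of the parent at the point
of birth. The completion of the resulting space is the tree $T$, rooted at
$\rho=\rho(\varnothing,0)$. Let $T_u$ be the closure of
$\bigcup_{u'\succeq u}S_{u'}$. It is part of the construction in \cite{ssMt} that
almost surely $T$ is compact and
\begin{equation}\label{E:diam}
\delta_n:=\sup_{|u|=n}\operatorname{diam}T_u\longrightarrow0 .
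\end{equation}

The decoration is $g(\rho(u,s))=\e^{Z_u(s)}$, except at the countably many points
that correspond to Poisson atoms. We call these points \emph{exceptional}; they
include the gluing points. There $\log g$ is the largest of the positions
$Z_u(s-)$ and $Z_u(s-)+y_i$, $i\ge0$. At all remaining points of $T$, $g=0$.

We work under $\P$. The statements of \cite{BRR} concern the image $\Q$ of $\P$ on
isomorphism classes of decorated trees, and follow by taking that image.

\section{Some classical tools}\label{S:tools}

As in \cite{BRR}, we also impose the following throughout.

\begin{assumption}\label{A:lt}
We have $\int_\R\Re\big(1/(1-\psi(i\theta))\big)\dd\theta<\infty$, and $0$ is
regular for itself for $\xi$.
\end{assumption}

\paragraph{Local times.}
The following facts are in \cite[Sections~II.5 and~V.1]{LP} and
\cite[Section~43]{Sato}. At each level $y$, the process $\xi$ has a local time
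$\ell(y,\cdot)$, normalized as an occupation density. It is a continuous additive
functional that grows only when $\xi=y$. The function $v(y)=E(\ell(y,\infty))$ is
continuous and positive, and it is the density of the potential measure
$\int_0^\infty P(\xi_s\in\cdot\,,s<\zeta)\,\dd s$. The level $y$ is visited with
probability $v(y)/v(0)$. Given this event, $\ell(y,\infty)$ is exponential with
mean $v(0)$. Stopping the supermartingale $\e^{q\xi}$ at the first visit to $y$
then gives
\begin{equation}\label{E:vq}
v_q(y):=\e^{qy}v(y)\le v(0),\qquad y\in\R,\quad 0\le q\le\gamma .
\end{equation}

\paragraph{The key renewal theorem on the line}
(\cite[Section~XI.9]{Feller}, \cite[Satz~2.5.3]{Als}).
Let $\pi$ be a non-lattice probability measure on $\R$ with mean
$-c\in(-\infty,0)$. Let $f$ be directly Riemann integrable, for instance
continuous with exponential decay at $\pm\infty$. Then
\begin{equation}\label{E:ren}
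\lim_{y\to-\infty}\sum_{n\ge0}(f*\pi^{*n})(y)=\frac1c\int_\R f(z)\,\dd z .
\end{equation}

\paragraph{Burkholder's inequality.}
Let $1<p\le2$, and let $M$ be a martingale started from $0$, either in discrete
time or purely discontinuous. Then
\begin{equation}\label{E:BDG}
\E\sup|M|^p\le C_p\,\E\Big[\Big(\sum|\Delta M|^2\Big)^{p/2}\Big]
\le C_p\,\E\sum|\Delta M|^p .
\end{equation}
The first bound is \cite[Theorem~26.12]{Kal}, and the second holds because
$p/2\le1$.

\section{The branch to a typical point of a level set}\label{S:spine}

From now on, levels $x>0$ and $y\in\R$ are related by $x=\e^y$. Take the local time
measure at $y$ of $Z_u$ during the life of $u$, and carry it to $S_u$ by the map
$s\mapsto\rho(u,s)$. The sum of these measures over $u\in\U$ is the measure
$L(x,\dd t)$ of \cite{BRR}. It has no atoms, and its mean mass is
\begin{equation}\label{E:m}
m(y):=\E\big(L(x,T)\big)=\E\sum_{u\in\U}v(y-b_u).
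\end{equation}

\subsection{First moments}

Write
\[
\kappa(\gamma+q)=\big(\psi(\gamma+q)-\psi(\gamma)\big)
+\int(\e^{qz}-1)\,\e^{\gamma z}\Pi(\dd z)+\kappa(\gamma).
\]
The three terms correspond to an Esscher transform of $\xi$, a compound Poisson
process, and a killing. So $\kappa(\gamma+\cdot)$ is the exponent of a killed
L\'evy process. Let $\tP$ be its law, started from $0$, on the space of rcll paths
with a lifetime. On that space, $\xi$, $\zeta$ and $(\cF_s)$ denote the coordinate
process, its lifetime and its natural filtration.

\begin{lemma}\label{L:mto}
For every $s\ge0$ and every $\cF_s$-measurable $G\ge0$,
\[
\E\sum_{u\in\cA_s}\e^{\gamma Z_u(s)}G(Z_u)=\tE(G;s<\zeta).
\]
\end{lemma}

\begin{proof}
For $\Re q=\gamma$, let $\phi_n(s)$ be the mean of
$\sum_{u\in\cA_s,|u|=n}\e^{qZ_u(s)}$. The case $q=\gamma$ of the following
computation shows that all sums converge absolutely. We have
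$\phi_0(s)=\e^{s\psi(q)}$, and \eqref{E:comp} gives
\[
\phi_{n+1}(s)=\big(\kappa(q)-\psi(q)\big)\int_0^s\e^{r\psi(q)}\phi_n(s-r)\,\dd r .
\]
Thus $\phi_n(s)=\e^{s\psi(q)}s^n(\kappa(q)-\psi(q))^n/n!$ and
$\sum_n\phi_n(s)=\e^{s\kappa(q)}$. By uniqueness of Fourier transforms, the claim
holds for $G=f(\xi_s)$. It follows for $G=f_1(\xi_{s_1})\cdots f_k(\xi_{s_k})$ with
$s_1<\cdots<s_k=s$ by induction on $k$, using (M) at time $s_{k-1}$. The monotone
class theorem gives the general case.
\end{proof}

\begin{lemma}\label{L:w}
The function $w(y)=\e^{\gamma y}m(y)$ is positive, bounded and continuous, and it
is the potential density of $\tP$.
\end{lemma}

\begin{proof}
By \eqref{E:m}, $w(y)=\E\sum_u\chi_u^\gamma\,v_\gamma(y-b_u)$. The first three
properties follow from \eqref{E:chi}, \eqref{E:vq} and dominated convergence.
Since $v$ is the potential density of $P$, Lemma~\ref{L:mto} gives, for $f\ge0$,
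\[
\int f(y)w(y)\,\dd y
=\int_0^\infty\E\sum_{u\in\cA_s}\e^{\gamma Z_u(s)}f(Z_u(s))\,\dd s
=\tE\int_0^\zeta f(\xi_s)\,\dd s. \qedhere
\]
\end{proof}

\subsection{The law of the decoration}

Let $\Q^x$ be the law of the tree with a marked point $\rho'$ given by
\[
\Q^x\big(F(T,g,\rho')\big)=\frac1{m(y)}\,\E\int_TF(T,g,t)\,L(x,\dd t).
\]
By Lemma~\ref{L:w}, $1/m(y)=x^\gamma/w(\log x)$, which is the normalization of
\cite{BRR}. Let $Y$ be the rcll version of the decoration along the segment from
$\rho$ to $\rho'$, parametrized by the distance to $\rho$.

As in \cite[Section~3.2]{BRR}, the law $\tP_{0,y}$ of the L\'evy process
conditioned to terminate at $y$ is defined by Doob's formula
\begin{equation}\label{E:Doob}
\tP_{0,y}\big(A\cap\{s<\zeta\}\big)
=\frac1{w(y)}\,\tE\big(\mathbf 1_A\,w(y-\xi_s);s<\zeta\big),
\qquad s\ge0,\ A\in\cF_s .
\end{equation}
The events on the left form a generating $\pi$-system, so at most one probability
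measure satisfies \eqref{E:Doob}. The proof below exhibits one. Its image under
the Lamperti transformation is denoted by $Q_{1,x}$. This is the self-similar
Markov process with characteristics $(\kappa(\gamma+\cdot);\alpha)$, started from
$1$ and conditioned to terminate at $x$.

\begin{theorem}[{\cite[Theorem~4.4]{BRR}}]\label{T:spine}
For every $x>0$, the law of $Y$ under $\Q^x$ is $Q_{1,x}$.
\end{theorem}

\begin{proof}
The marked point is a.s.\ of the form $\rho(u',r)$ for a unique pair $(u',r)$.
Then $Y$ is the Lamperti transform of the path $Z_{u'}$ killed at time $r$. Let
$R$ be the law of this killed path. We check that $R$ satisfies \eqref{E:Doob}.

The points with $r>s$ are partitioned by the futures after $s$ of the individuals
$u\in\cA_s$. By (M), the local time in the future of $u$ has conditional mean
$m(y-Z_u(s))$. So, for $A\in\cF_s$,
\begin{align*}
R\big(A\cap\{s<\zeta\}\big)
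&=\frac1{m(y)}\,\E\sum_{u\in\cA_s}\mathbf 1_A(Z_u)\,m(y-Z_u(s))\\
&=\frac1{w(y)}\,\E\sum_{u\in\cA_s}\e^{\gamma Z_u(s)}\mathbf 1_A(Z_u)\,w(y-Z_u(s)).
\end{align*}
By Lemma~\ref{L:mto}, this is the right-hand side of \eqref{E:Doob}.
\end{proof}

\begin{remark}
The proof also explains the word ``conditioned''. Local time is carried by
continuity times at which the position is $y$, so $\xi_{\zeta-}=y$ a.s.\ under
$R=\tP_{0,y}$. Since $\int w=-1/\kappa(\gamma)$, integrating \eqref{E:Doob} gives
$\tP=-\kappa(\gamma)\int w(y)\tP_{0,y}\,\dd y$. Moreover $R$, and hence $Q_{1,x}$,
does not depend on $\gamma$.
\end{remark}

\section{From local times to the harmonic measure}\label{S:conv}

In this section we add the Cram\'er condition of \cite[Assumption~5.1]{BRR}. Set
$\Sigma(\mathbf y)=\sum_{i\ge1}\e^{\omega y_i}$.

\begin{assumption}\label{A:cramer}
For some $\omega>0$ and $p\in(1,2]$, the cumulant is finite on $[\omega,p\omega]$,
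it has $\kappa(\omega)=0$ and right derivative $\kappa'(\omega)\in(-\infty,0)$, and
$\int\Sigma^p\,\dd\bL<\infty$.
\end{assumption}

Since $\int\Sigma\,\dd\bL=-\psi(\omega)$ is finite, the assumption remains true
when $p$ is moved closer to $1$. We choose $p$ so that $\kappa(p\omega)<0$, and take
$\gamma=p\omega$.

By \eqref{E:chi}, $\E\sum_i\chi_i^\omega=1$. The \emph{harmonic measure} $\mu$ of
\cite[Section~2.3.2]{ssMt} is the measure on $T$ that does not charge the segments
and whose masses are the limits of nonnegative martingales
\begin{equation}\label{E:mu}
\mu(T_{u_0})=\lim_{n\to\infty}\sum_{u\succeq u_0,\,|u|=n}\chi_u^\omega,
\qquad u_0\in\U .
\end{equation}
Let $N(x,\dd t)$ be the counting measure of the first hitting line of $x$. This is
the set of $t\in T$ such that $g(t)=x$ and $g\ne x$ on the rest of the segment from
$\rho$ to $t$. For $0<x<1$, we let $\nu_x$ stand for either of the measures
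\[
\frac{L(x,\dd t)}{\E(L(x,T))}\qquad\text{and}\qquad\frac{N(x,\dd t)}{\E(N(x,T))}.
\]
Finally, let $d(\nu,\mu)$ be the supremum of $|\int f\dd\nu-\int f\dd\mu|$ over the
$1$-Lipschitz functions $f:T\to[-1,1]$. This distance metrizes weak convergence of
finite measures on $T$.

\begin{theorem}\label{T:conv}
For both choices of $\nu_x$, as $x\to0+$,
\[
\E\big(|\nu_x(T)-\mu(T)|^p\big)\to0\qquad\text{and}\qquad\E\big(d(\nu_x,\mu)\big)\to0 .
\]
In particular, there is a deterministic sequence $x_n\to0$ along which, almost
surely, both normalized measures converge weakly to $\mu$.
\end{theorem}

The last assertion is \cite[Theorem~5.2]{BRR}. We begin with two standard
estimates. Below, $C$ denotes a finite constant that depends neither on $x$ nor on
the labels.

\begin{lemma}\label{L:est}
\begin{enumerate}
\item[(i)] The variable $\sum_{u\in\U}\big(\sum_i\chi_{ui}^\omega\big)^p$ is
integrable.
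\item[(ii)] The function $\e^{\omega y}m(y)$ is bounded on $\R$, and it tends to
$-1/\kappa'(\omega)$ as $y\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $W=\sum_i\chi_i^\omega$. The mean in question is
$\E(W^p)\,\E\sum_u\chi_u^\gamma$, so by \eqref{E:chi} we need $W\in L^p$. Now $W$ is
the sum of $\e^{\omega\xi_{s-}}\Sigma(\mathbf y)$ over the atoms with $s\le\zeta$ of
the ancestor's life. Its compensator is
$V=-\psi(\omega)\int_0^\zeta\e^{\omega\xi_s}\dd s$. Minkowski's inequality and
\eqref{E:BDG} give
\[
\|V\|_p\le C\int_0^\infty\e^{s\psi(\gamma)/p}\dd s,\qquad
\E\big(|W-V|^p\big)\le C\int\Sigma^p\dd\bL\int_0^\infty\e^{s\psi(\gamma)}\dd s ,
\]
and both bounds are finite.

(ii) Consider the probability measure $\pi=\E\sum_i\chi_i^\omega\delta_{b_i}$. By
\eqref{E:comp} it is absolutely continuous, because the potential measure of $\xi$
is. By \eqref{E:chi},
$\int\e^{\theta z}\pi(\dd z)=1-\kappa(\omega+\theta)/\psi(\omega+\theta)$ for small
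$\theta\ge0$. Taking the right derivative at $0$ shows that $\pi$ has mean
$-\kappa'(\omega)/\psi(\omega)\in(-\infty,0)$. Splitting \eqref{E:m} by generations
gives
\[
\e^{\omega y}m(y)=\sum_{n\ge0}(v_\omega*\pi^{*n})(y).
\]
The function $v_\omega$ is continuous and has integral $-1/\psi(\omega)$. It decays
exponentially at $\pm\infty$, by \eqref{E:vq} with $q=0$ and $q=\gamma$. So
\eqref{E:ren} gives the limit. Boundedness follows, since
$\e^{\omega y}m(y)=\e^{(\omega-\gamma)y}w(y)$ is bounded on every half-line
$[a,\infty)$.
\end{proof}

The next lemma contains all that we need to know about $L$ and $N$.

\begin{lemma}\label{L:nu}
The measure $\nu_x$ is a.s.\ carried by the non-exceptional points of the segments,
and $\nu_x(S_u)$ depends only on the lives of $u$ and its ancestors. Moreover:
\begin{enumerate}
\item[(i)] The conditional mean $\E(\nu_x(T_u)\mid\cG_u)$ has a version $h_u(x)$
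that depends only on the lives of the strict ancestors of $u$, and
\[
0\le h_u(x)\le C\chi_u^\omega,\qquad\lim_{x\to0+}h_u(x)=\chi_u^\omega .
\]
\item[(ii)] $\E\sum_u\nu_x(S_u)^p\to0$ as $x\to0+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence is clear for $L$. Consider $N$. The process $\xi$ spends zero
time in any given countable set. So, by the compensation formula, a.s.\ none of the
positions $Z_u(s-)$ and $Z_u(s-)+y_i$, $i\ge0$, at an exceptional point equals $y$.
Hence $N(x,\cdot)$ counts the points $\rho(u,\tau_u)$, where $\tau_u$ is the first
time at which $Z_u=y$ and $u$ is alive at that time. This proves the first
sentence.

The futures of these individuals $u$ after $\tau_u$ are disjoint and carry all the
local time at $y$. By (M), each carries a mass with conditional mean $m(0)$. Thus
\begin{equation}\label{E:LN}
\E\big(N(x,T)\big)=m(y)/m(0).
\end{equation}
This argument is valid for every $x>0$.

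(i) For $L$, set $I_u=1$. For $N$, let $I_u$ be the indicator that $Z_u$ avoids $y$
on $[0,\beta_u)$. Applying \eqref{E:m} or \eqref{E:LN} to the population issued from
$u$, we may take in both cases
\[
h_u(x)=I_u\,\frac{m(y-b_u)}{m(y)}
=I_u\,\chi_u^\omega\,\frac{\e^{\omega(y-b_u)}m(y-b_u)}{\e^{\omega y}m(y)} .
\]
By Lemma~\ref{L:est}(ii), the last ratio tends to $1$ and its numerator is bounded.
Its denominator is continuous and positive with a positive limit, so it is bounded
away from $0$ for $y\le0$. Also $I_u=1$ for small $x$, because $Z_u$ is bounded on
$[0,\beta_u]$.

(ii) Given that it is not zero, $L(x,S_u)$ is exponential with mean $v(0)$, while
$N(x,S_u)\in\{0,1\}$. In both cases the $p$-th moment is a fixed multiple of the
mean. Therefore $\E(\nu_x(S_u)^p)\le Cm(y)^{1-p}\,\E(\nu_x(S_u))$. The sum over $u$
is at most $Cm(y)^{1-p}$, and $m(y)\to\infty$ by Lemma~\ref{L:est}(ii).
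\end{proof}

We come to the main step.

\begin{proposition}\label{P:mass}
For every $u_0\in\U$, $\nu_x(T_{u_0})\to\mu(T_{u_0})$ in $L^p$ as $x\to0+$.
\end{proposition}

\begin{proof}
Set
\[
\varepsilon_u=h_u(x)-\chi_u^\omega,\qquad
D_u=\nu_x(S_u)+\sum_i\varepsilon_{ui}-\varepsilon_u .
\]
We have $\nu_x(T_u)=\nu_x(S_u)+\sum_i\nu_x(T_{ui})$ and $\cG_u\subset\cG_{ui}$. So,
given $\cG_u$, the variable $\nu_x(S_u)+\sum_ih_{ui}(x)$ has mean $h_u(x)$. Likewise
$\sum_i\chi_{ui}^\omega$ has conditional mean $\chi_u^\omega$. Hence
$\E(D_u\mid\cG_u)=0$. Moreover $D_{u'}$ is $\cG_u$-measurable unless $u'\succeq u$.
If we list the labels by increasing sum of their coordinates, ancestors come first,
and so the $D_u$ form a sequence of martingale differences.

Let $n>|u_0|$, and restrict all sums in the next display to $u\succeq u_0$. They
converge absolutely, and they telescope:
\begin{equation}\label{E:tele}
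\varepsilon_{u_0}+\sum_{|u|<n}D_u
=\sum_{|u|<n}\nu_x(S_u)+\sum_{|u|=n}h_u(x)-\sum_{|u|=n}\chi_u^\omega .
\end{equation}
Let $n\to\infty$ with $x$ fixed. On the right, the first sum increases to
$\nu_x(T_{u_0})$. The second has mean at most $\E\sum_{|u|\ge n}\nu_x(S_u)$, which
tends to $0$. The third tends to $\mu(T_{u_0})$ by \eqref{E:mu}. Thus \eqref{E:BDG}
and Fatou's lemma give
\begin{align*}
\E\big(|\nu_x(T_{u_0})-\mu(T_{u_0})|^p\big)
&\le C\,\E\big(|\varepsilon_{u_0}|^p\big)+C\,\E\sum_{u\in\U}|D_u|^p\\
&\le C\,\E\sum_{u\in\U}\nu_x(S_u)^p
+C\,\E\sum_{u\in\U}\Big(\sum_i|\varepsilon_{ui}|\Big)^p .
\end{align*}
The second line uses $\varepsilon_\varnothing=0$ and
$\sum_i|\varepsilon_{ui}|^p\le(\sum_i|\varepsilon_{ui}|)^p$.

Now let $x\to0+$. The first term vanishes by Lemma~\ref{L:nu}(ii). By
Lemma~\ref{L:nu}(i), $\varepsilon_{ui}\to0$ and
$|\varepsilon_{ui}|\le C\chi_{ui}^\omega$. So the second term vanishes by
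Lemma~\ref{L:est}(i) and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conv}]
The first limit is Proposition~\ref{P:mass} for $u_0=\varnothing$. It shows that
$\E(\mu(T))=1=\E(\nu_x(T))$.

Fix $n\ge1$. The set $B_n=\bigcup_{|u|<n}S_u$ and the subtrees $T_u$, $|u|=n$, cover
$T$. They overlap only at gluing points, which neither measure charges, and
$\mu(B_n)=0$. Let $f:T\to[-1,1]$ be $1$-Lipschitz. Write its integral over $T_u$,
for each measure, as the mass times an average of $f$. The two averages differ by at
most $\delta_n\wedge2$. Hence
\begin{align*}
d(\nu_x,\mu)
&\le(\delta_n\wedge2)\,\mu(T)+\nu_x(B_n)+\sum_{|u|=n}|\nu_x(T_u)-\mu(T_u)|\\
&=(\delta_n\wedge2)\,\mu(T)+\nu_x(T)-\mu(T)
+2\sum_{|u|=n}\big(\mu(T_u)-\nu_x(T_u)\big)^+ .
\end{align*}
Take expectations. Each term of the last series has a mean that tends to $0$ by
Proposition~\ref{P:mass}. That mean is at most $\E(\mu(T_u))$, which is summable over
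$|u|=n$. Therefore
\[
\limsup_{x\to0+}\E\big(d(\nu_x,\mu)\big)\le\E\big((\delta_n\wedge2)\,\mu(T)\big),
\]
and the right-hand side tends to $0$ as $n\to\infty$ by \eqref{E:diam}.

Finally, choose $x_n\to0$ with $\E(d(\nu_{x_n},\mu))\le2^{-n}$ for both choices of
$\nu_x$. Then $\sum_nd(\nu_{x_n},\mu)<\infty$ almost surely, which gives the last
assertion.
\end{proof}

\section*{Index of notation}

\begin{tabular}{p{0.2\textwidth}p{0.72\textwidth}}
$\psi$, $\kappa$ & L\'evy exponent of an individual; cumulant\\
$\beta_u$, $b_u$, $\chi_u$ & Time, position and size of $u$ at birth\\
$Z_u$, $\cA_s$ & Ancestral path of $u$; individuals alive at time $s$\\
$S_u$, $T_u$ & Segment of $u$; subtree issued from $u$\\
$\cG_u$ & Sigma-field of the lives outside that subtree\\
$v$, $w$ & Potential densities for $\psi$ and for $\kappa(\gamma+\cdot)$\\
$m(y)$ & Mean total local time at the level $x=\e^y$\\
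$\nu_x$, $\mu$ & $L(x,\cdot)$ or $N(x,\cdot)$ over its mean mass; harmonic measure
\end{tabular}

\end{document}
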